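\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\FF}{\mathbb F}
\newcommand{\Mn}{\mathcal M_n(\FF)}
\newcommand{\II}{\mathcal I^1}
\newcommand{\DD}{\mathfrak D}
\newcommand{\pp}{\mathfrak p}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{\mathrm{tr}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Lin}{Lin}

\begin{document}
\title{Preserving zeros of a polynomial: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of the two theorems of Guterman and Kuzma on
non-linear maps of matrices that preserve the zeros of a multilinear
polynomial. Beyond elementary linear algebra, only the fundamental
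theorem of projective geometry is used.
\end{abstract}

\section{Introduction}

Many preserver problems ask for the maps on a matrix algebra that respect
the solutions of a polynomial equation. For linear maps, polynomials in one
variable were treated by Howard~\cite{How}, and the commutator $xy-yx$ by
Watkins~\cite{Wat}. The question for a general polynomial in several
noncommuting variables was raised by Chebotar, Fong and Lee~\cite{CFL}.

Guterman and Kuzma~\cite{GK} studied it for two classes of multilinear
polynomials, with no assumption of linearity. Their main theorem concerns
polynomials whose coefficients have a nonzero sum, and describes the
surjective strong preservers on matrices of rank one. Their second theorem
concerns certain polynomials whose coefficients sum to zero. Non-linear
preservers for the particular polynomials $xy$ and $xy+yx$ are the subject
of \cite{CLS} and \cite{FKKS}. Alaminos, Bre\v sar, \v Spenko and
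Villena~\cite{ABSV} later treated general multilinear polynomials by means of
algebraic groups, for bijective linear maps and under further restrictions.

The proof of the main theorem in~\cite{GK} computes spectra of elementary
operators, and then divides their common kernels into three types by a case
analysis of Jordan forms. After checking injectivity on rank-one
idempotents, it invokes \v Semrl's classification of their injective
orthogonality preservers \cite[Theorem~2.3]{Sem}. Separate arguments then
deal with surjectivity of the field homomorphism, with multiples of
idempotents, and with nilpotents.

The proof below has the same hypotheses and the same conclusion, and it is
simpler in three respects. First, the choice of one common eigenvector
replaces the spectral computation and the Jordan forms. Secondly, we obtain
at once a \emph{bijection} of the rank-one idempotents which preserves
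orthogonality in \emph{both} directions. \v Semrl's theorem is therefore not
needed: a short classical argument, given here in full, leads to the
fundamental theorem of projective geometry. Thirdly, all rank-one matrices,
nilpotent or not, are recovered in a single step.

Several ideas are borrowed. From~\cite{GK} we keep the use of $\Id-P$ to
isolate the multiples of a rank-one idempotent $P$, the detection of
nilpotents by $k$-th powers, and the testing of a matrix against the
idempotents orthogonal to it. Lemma~\ref{lem:geometry} is known, and so is
its method, which is due to Mackey~\cite{Mac} and Dieudonn\'e~\cite{Die};
see Pankov and Pasini~\cite{PP} for a recent account. The summation in
Lemma~\ref{lem:omega}(i) is akin to that in \cite[Lemma~3.1]{ABSV}.

\medskip

In what follows $n\ge3$ and $k\ge2$ are integers, $\FF$ is a field, and
$\II$ is the set of rank-one idempotents of the matrix algebra $\Mn$. We write
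$A\perp B$, and call $A$ and $B$ \emph{orthogonal}, if $AB=BA=0$. A rank-one
matrix is a product $\mathbf{xf}$ of a column $\mathbf x$ and a row
$\mathbf f$. It is idempotent exactly when $\mathbf{fx}=1$, and it is a
multiple of an idempotent exactly when its $k$-th power is nonzero.

\begin{de}
A map $\Phi$ between subsets of $\Mn$ \emph{strongly preserves the zeros} of
a polynomial $\pp(x_1,\dots,x_k)$ if, for all $A_1,\dots,A_k$ in its domain,
\[
\pp(A_1,\dots,A_k)=0\iff \pp(\Phi(A_1),\dots,\Phi(A_k))=0 .
\]
\end{de}

\begin{de}
A map $\Psi:\Mn\to\Mn$ is \emph{standard} if it has one of the forms
\[
A\mapsto TA^\varphi T^{-1},\qquad A\mapsto T(A^\varphi)^{\tr}T^{-1},
\]
where $T$ is invertible, $\varphi$ is an automorphism of $\FF$ applied to
each entry, and $\tr$ denotes transposition.
\end{de}

A standard map preserves rank, permutes $\II$, and preserves orthogonality
in both directions.

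Section~\ref{sec:nonzero} contains the proof of the main theorem, and
Section~\ref{sec:zero} an independent proof of the second theorem.
Section~\ref{sec:remarks} discusses the role of the ground field. Results
of~\cite{GK} are numbered as in its arXiv version.

\section{Polynomials whose coefficients have a nonzero sum}
\label{sec:nonzero}

Let $\DD_1$ and $\DD_2$ be subsets of $\Mn$, each containing every matrix of
rank one and every idempotent of rank $n-1$. Fix a polynomial
\[
\pp(x_1,\dots,x_k)=\sum_{\sigma\in\mathcal S_k}\alpha_\sigma\,
x_{\sigma(1)}\cdots x_{\sigma(k)},\qquad
s:=\sum_{\sigma\in\mathcal S_k}\alpha_\sigma\ne0,
\]
where $\mathcal S_k$ is the symmetric group and $\alpha_\sigma\in\FF$.

\begin{theorem}[{\cite[Theorem 2.1]{GK}}]\label{thm:main}
Let $\FF$ be algebraically closed, and let $\Phi:\DD_1\to\DD_2$ be a
surjection which strongly preserves the zeros of $\pp$. Then there are a
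standard map $\Psi$ and a function
$\gamma:\DD_1\setminus\{0\}\to\FF\setminus\{0\}$ such that
\[
\Phi(A)=\gamma(A)\,\Psi(A)\qquad\text{for every $A$ of rank one.}
\]
\end{theorem}

\subsection{Three lemmas}

For $A\in\Mn$ put
\[
\Omega(A):=\{X\in\Mn:\ \pp(A,\dots,A,X,A,\dots,A)=0
\text{ for all $k$ positions of }X\}.
\]
This is a linear subspace, and $\Omega(cA)=\Omega(A)$ for every scalar
$c\neq0$.

\begin{lemma}\label{lem:omega}
{\rm (i)} If $E$ is an idempotent, then $\Omega(E)=\{X: X\perp E\}$. In
particular, $\Omega(\Id-P)=\FF P$ for $P\in\II$.

{\rm (ii)} If $\FF$ is algebraically closed and $\Omega(A)\ne\{0\}$, then
$\Omega(A)$ contains a matrix of rank one.
\end{lemma}

\begin{proof}
(i) If $X\perp E$, all the monomials involved vanish. Conversely, let
$X\in\Omega(E)$. Multiplying one of the $k$ defining equations by $E$ on both
sides gives $sEXE=0$. The sum of the $k$ equations is
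\[
s\bigl(XE+(k-2)EXE+EX\bigr)=0,
\]
since $X$ visits each place of each monomial once. Thus $XE+EX=0$, and
multiplication by $E$ gives $EX=XE=0$. Finally, $X\perp\Id-P$ means $X=PXP$,
that is, $X\in\FF P$.

(ii) Each of the $k$ maps $X\mapsto\pp(A,\dots,X,\dots,A)$ is a polynomial in
the commuting operators $L:X\mapsto AX$ and $R:X\mapsto XA$. So $\Omega(A)$
is invariant under $L$ and $R$, and contains a common eigenvector $Y$, say
$AY=\lambda Y$ and $YA=\mu Y$. Take a nonzero column $\mathbf x$ and a nonzero
row $\mathbf f$ of $Y$. Then $A\mathbf x=\lambda\mathbf x$ and
$\mathbf fA=\mu\mathbf f$, so $\mathbf{xf}$ is a common eigenvector with the
same eigenvalues as $Y$. Every polynomial in $L$ and $R$ that annihilates $Y$
therefore annihilates $\mathbf{xf}$. Hence $\mathbf{xf}\in\Omega(A)$.
\end{proof}

The other two lemmas do not involve $\pp$, and they hold over any field. For
$S\subseteq\Mn$ let $S^\perp$ be the set of all $P\in\II$ orthogonal to every
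member of $S$. We abbreviate $\{A\}^\perp$ to $A^\perp$.

\begin{lemma}\label{lem:span}
Let $S$ consist of one matrix of rank one, or of two rank-one idempotents
with the same image. If $B\in\Mn$ and $S^\perp\subseteq B^\perp$, then $B$
lies in the linear span $\Lin S$.
\end{lemma}

\begin{proof}
Let $\FF\mathbf x$ be the image of the members of $S$, and $K$ the
intersection of their kernels. Then $K\not\subseteq\FF\mathbf x$, because
$n\ge3$: in the first case $\dim K\ge2$, and in the second $K\ne\{0\}$ and
$\mathbf x\notin K$. We have
\[
S^\perp=\{\mathbf{yg}:\ \mathbf y\in K,\ \mathbf{gx}=0,\ \mathbf{gy}=1\}.
\]
Every $\mathbf y\in K\setminus\FF\mathbf x$ occurs here, so $B\mathbf y=0$.
Every row $\mathbf g$ with $\mathbf{gx}=0$ and $\mathbf gK\ne\{0\}$ occurs as
well, so $\mathbf gB=0$. A vector space is spanned by the vectors outside any
proper subspace. Hence $B$ vanishes on $K$, and $\mathbf gB=0$ whenever
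$\mathbf{gx}=0$. Thus $B=\mathbf{xh}$, where $\mathbf h$ vanishes on $K$ and
is therefore a linear combination of the rows $\mathbf f$ with
$\mathbf{xf}\in S$.
\end{proof}

Subspaces of $\FF^n$ of dimension $1$, $2$ and $n-1$ will be called points,
lines and hyperplanes. We use the fundamental theorem of projective geometry
in its classical form \cite[Chapter~II]{Art}: \emph{for $n\ge3$, a
permutation of the points which preserves collinearity in both directions is
induced by a map $\mathbf x\mapsto T\mathbf x^\varphi$, with $T$ invertible
and $\varphi$ an automorphism of $\FF$.}

\begin{lemma}\label{lem:geometry}
A bijection $\theta:\II\to\II$ which preserves orthogonality in both
directions is the restriction of a standard map.
\end{lemma}

\begin{proof}
Call distinct $P,Q\in\II$ \emph{adjacent} if they have the same image or the
same kernel.

\medskip
{\bf Step 1.} \emph{Distinct $P,Q\in\II$ are adjacent if and only if
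$\{P,Q\}^\perp$ is maximal, under inclusion, among the sets $\{P,R\}^\perp$
with $R\in\II\setminus\{P\}$.}

Let $P,Q$ be adjacent. Transposing if necessary, we may assume that their
images agree. If $\{P,Q\}^\perp\subseteq\{P,R\}^\perp$ with $R\ne P$, then
$R\in\Lin\{P,Q\}$ by Lemma~\ref{lem:span}. So $\Lin\{P,R\}=\Lin\{P,Q\}$, and
the inclusion is an equality.

If $P=\mathbf{xf}$ and $Q=\mathbf{yg}$ are not adjacent, put
$R:=P+\mathbf x\bigl(\mathbf g-(\mathbf{gx})\mathbf f\bigr)$. This is an
idempotent with image $\FF\mathbf x$, and $R\neq P$ because $\mathbf f$ and
$\mathbf g$ are independent. As $R\in\Lin\{\mathbf{xf},\mathbf{xg}\}$, we have
$\{P,Q\}^\perp\subseteq\{P,R\}^\perp$. Equality would give $Q\in\Lin\{P,R\}$
by Lemma~\ref{lem:span}, contrary to $\im Q\ne\FF\mathbf x$.

\medskip
{\bf Step 2.} \emph{Passage to points and hyperplanes.}

Through $P\mapsto(\im P,\Ker P)$, the members of $\II$ correspond to the pairs
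formed by a point and a hyperplane not containing it. The \emph{star} of a
point (of a hyperplane) is the set of members of $\II$ with that image (that
kernel). If $Q\ne P$ has the image of $P$ and $R\neq P$ has the kernel of $P$,
then $Q$ and $R$ share neither image nor kernel. So every set of pairwise
adjacent idempotents lies in a star. A star has at least two elements and
meets any other star in at most one. Hence the stars are exactly the maximal
sets of pairwise adjacent idempotents, and by Step~1 they are permuted
by $\theta$.

Distinct stars of the same kind are disjoint, while the stars of a point and
of a hyperplane meet exactly when the point is off the hyperplane. Any two
points lie off a common hyperplane, and any two hyperplanes miss a common
point. Thus two distinct stars are of the same kind if and only if a third
star meets both. It follows that $\theta$ either preserves the two kinds or
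interchanges them. Replacing $\theta$ by $P\mapsto\theta(P^{\tr})$ if
necessary, we may assume that it preserves them.

Now $\theta$ permutes the points and permutes the hyperplanes, preserving
incidence in both directions. The line through two points is the
intersection of the hyperplanes containing them, so collinearity is also
preserved in both directions. Therefore $\theta$ acts on points, and hence on
hyperplanes, by a map $\mathbf x\mapsto T\mathbf x^\varphi$. The idempotents
$\theta(P)$ and $TP^\varphi T^{-1}$ then have the same image and the same
kernel, so they are equal.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:main}}

Since $\pp(X,\dots,X)=sX^k$, the hypothesis gives, for $A,X\in\DD_1$,
\begin{equation}\label{eq:transfer}
X\in\Omega(A)\iff\Phi(X)\in\Omega(\Phi(A)),\qquad
X^k=0\iff\Phi(X)^k=0 .
\end{equation}
By Lemma~\ref{lem:omega}(i), applied to the diagonal matrix units,
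$\bigcap_{A\in\DD_i}\Omega(A)=\{0\}$ for $i=1,2$. As $\Phi$ is onto,
\eqref{eq:transfer} shows that $\Phi(X)=0$ if and only if $X=0$.

For $P,Q\in\II$ write $P\rightsquigarrow Q$ if $\Phi(aP)=bQ$ for some nonzero
scalars $a,b$. In that case $\Omega(aP)=\Omega(P)$ and
$\Omega(\Phi(aP))=\Omega(Q)$, so \eqref{eq:transfer} and
Lemma~\ref{lem:omega}(i) yield
\begin{equation}\label{eq:perp}
A\perp P\iff\Phi(A)\perp Q\qquad(A\in\DD_1,\ P\rightsquigarrow Q).
\end{equation}

{\bf Step 1.} \emph{Every member of $\II$ occurs on each side of the
relation $\rightsquigarrow$.}

Let $P\in\II$. The space $\Omega(\Phi(\Id-P))$ contains $\Phi(P)\ne0$. By
Lemma~\ref{lem:omega}(ii) it contains a rank-one matrix, which equals
$\Phi(X)$ for some $X\in\DD_1$. Then $0\ne X\in\Omega(\Id-P)=\FF P$. Hence
$X^k\neq0$ and $\Phi(X)^k\ne0$, so $\Phi(X)$ is a nonzero multiple of some
$Q\in\II$. Thus $P\rightsquigarrow Q$.

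Symmetrically, let $Q\in\II$, and choose $C\in\DD_1$ with $\Phi(C)=\Id-Q$.
The space $\Omega(C)$ contains a preimage of $Q$, so it is nonzero and contains
a rank-one matrix $X$. Then $0\ne\Phi(X)\in\Omega(\Id-Q)=\FF Q$. Hence
$X^k\ne0$, so $X$ is a nonzero multiple of some $P\in\II$. Thus
$P\rightsquigarrow Q$.

\medskip
{\bf Step 2.} \emph{There is a standard map $\Psi$ with
$P\rightsquigarrow\Psi(P)$ for all $P\in\II$.}

If $P\rightsquigarrow Q$ and $P'\rightsquigarrow Q'$, then \eqref{eq:perp},
with a suitable multiple of $P'$ as $A$, gives
\[
P'\perp P\iff Q'\perp Q .
\]
In view of Step~1, this shows that $P$ determines $Q^\perp$ and that $Q$
determines $P^\perp$. By Lemma~\ref{lem:span}, a rank-one idempotent $R$ is
determined by $R^\perp$. So $\rightsquigarrow$ is the graph of a bijection of
$\II$ which preserves orthogonality in both directions, and
Lemma~\ref{lem:geometry} applies.

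\medskip
{\bf Step 3.} \emph{Conclusion.}

Let $A$ have rank one. For every $P\in\II$, \eqref{eq:perp} gives
\[
\Phi(A)\perp\Psi(P)\iff A\perp P\iff\Psi(A)\perp\Psi(P).
\]
Thus $\Phi(A)^\perp=\Psi(A)^\perp$, and Lemma~\ref{lem:span} yields
$\Phi(A)=\gamma(A)\Psi(A)$ for a scalar $\gamma(A)$, which is nonzero because
$\Phi(A)\ne0$. On matrices of higher rank put $\gamma:=1$. \qed

\section{Polynomials whose coefficients sum to zero}\label{sec:zero}

\begin{de}[{\cite[Definition 3.1]{GK}}]
A set $\Xi\subseteq\mathcal S_k$ is \emph{admissible} if there are indices
$t$, $w$ and $u<v$ such that every $\sigma\in\Xi$ fixes $1,\dots,t-1$, moves
$t$, and satisfies $\sigma(w)=v$ and $\sigma(w+1)=u$.
\end{de}

For an admissible set $\Xi$ consider the polynomials
\begin{align*}
\pp_1&=x_1\cdots x_k-\sum_{\sigma\in\Xi}\alpha_\sigma\,
x_{\sigma(1)}\cdots x_{\sigma(k)},\\
\pp_2&=x_1\cdots x_k-\sum_{\sigma\in\Xi}\beta_\sigma\,
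x_{\sigma(1)}\cdots x_{\sigma(k)},
\end{align*}
where $\sum\alpha_\sigma=\sum\beta_\sigma=1$.

\begin{theorem}[{\cite[Theorem 3.3]{GK}}]\label{thm:second}
Let $\FF$ have more than two elements. If a bijection $\Phi$ of $\Mn$ sends
every zero of $\pp_1$ to a zero of $\pp_2$, then it sends commuting matrices
to commuting matrices.
\end{theorem}

The proof in~\cite{GK} uses primary rational forms. These can be avoided by
showing at the outset that scalar matrices go to scalar matrices. A similar
test by rank-one idempotents appears in \cite[Lemma~2.3]{ABSV}.

\begin{proof}
By injectivity there is a scalar $\xi\ne0$ with $C:=\Phi(\xi\Id)\ne0$. Given
$P\in\II$, choose $J$ and $G$ with $\Phi(J)=\Id$ and $\Phi(G)=P$. Substitute
$J$ for $x_1,\dots,x_{t-1}$, the matrix $\xi\Id$ for $x_t$, and $G$ for the
remaining variables. Every monomial of $\pp_1$ takes the value
$\xi J^{t-1}G^{k-t}$, so this is a zero of $\pp_1$. Hence
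\[
\pp_2(\Id,\dots,\Id,C,P,\dots,P)=0 .
\]
Since $t<\sigma(t)\le k$ for $\sigma\in\Xi$, the first monomial here equals
$CP$, and all the others have $P$ as a left factor. So $C$ leaves $\im P$
invariant. As $P$ was arbitrary, $C=c\,\Id$ with $c\ne0$.

Now let $XY=YX$. Substitute $X$ for $x_u$, $Y$ for $x_v$, and $\xi\Id$ for the
other variables. Since $x_v$ precedes $x_u$ in each monomial indexed by $\Xi$,
the value of $\pp_1$ is $\xi^{k-2}(XY-YX)=0$. Evaluating $\pp_2$ at the images
gives $c^{k-2}\bigl(\Phi(X)\Phi(Y)-\Phi(Y)\Phi(X)\bigr)=0$.
\end{proof}

\section{Concluding remarks and an example}\label{sec:remarks}

\emph{Algebraic closedness entered the proof of Theorem~\ref{thm:main} only
through Lemma~\ref{lem:omega}(ii), applied to members of $\DD_1\cup\DD_2$.}

\begin{remark}
Theorem~\ref{thm:main} therefore holds over an arbitrary field in each of the
following two cases.

(a) Every matrix in $\DD_1\cup\DD_2$ has all its eigenvalues in $\FF$. Then
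$L$ and $R$ are annihilated by a polynomial that splits over $\FF$, so the
common eigenvector still exists.

(b) The $k\times k$ matrix with entries
$c_{ij}=\sum_{\sigma(i)=j}\alpha_\sigma$, considered in
\cite[Corollary~2.5]{GK}, is invertible. The equations defining $\Omega(A)$
are $\sum_i c_{ij}A^{i-1}XA^{k-i}=0$ for $j=1,\dots,k$, and they now force
$XA^{k-1}=0$. If $\Omega(A)\ne\{0\}$, then $A$ is singular, and $\Omega(A)$
contains a rank-one matrix $\mathbf{xf}$ with $A\mathbf x=0$ and
$\mathbf fA=0$.
\end{remark}

\emph{In general, Lemma~\ref{lem:omega}(ii) fails over the real field.} The
following is a variant of an example in \cite[Section~4]{GK}.

\begin{example}
Let $\pp=xy+yx$ and
$A=\left[\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right]\oplus1
\in\mathcal M_3(\mathbb R)$. Then $\mathrm{diag}(1,-1,0)\in\Omega(A)$. A
rank-one matrix $\mathbf{xf}\in\Omega(A)$ would satisfy
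$A\mathbf x=\lambda\mathbf x$ and $\mathbf fA=-\lambda\mathbf f$ for some real
$\lambda$. This is impossible, since $1$ is the only real eigenvalue of $A$.
\end{example}

\end{document}
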